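\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[The Faber--Krahn transition in high dimensions]
{The Faber--Krahn transition for the Fractional-Logarithmic Laplacian
in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the transition in the Faber--Krahn problem for
$(-\Delta)^{s+\ln}$, $0<s<1$, when the dimension $n$ is large. Write the
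prescribed volume as $|B_R|$, with $R=\theta\,\frac n2e^{1/(2s)}$.
For $\theta<1$, all minimizers are radially symmetric and lie in a ball of
radius $R(1+O(n^{-1}\ln n))$, although the kernel changes sign on their
support. For $\theta>1$, the ball is not a minimizer. It nevertheless
remains optimal to leading order up to $\theta=\sqrt2$. Beyond this value,
the least eigenvalue, measured from the bottom of the symbol, is
asymptotically
\[
\frac{4(\theta^2-1)}{\theta^4}
\]
times that of the ball, and the convex hull of two equal balls is
asymptotically optimal. The proofs rest on a trace identity for the second
variation and on a sharp bound for the time that a wave of given frequency
can spend in a set of given volume.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the least Dirichlet eigenvalue, at fixed volume, of the
fractional-logarithmic Laplacian $(-\Delta)^{s+\ln}$, $0<s<1$, introduced in
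\cite{CCHauer}. Its symbol $|\xi|^{2s}\ln|\xi|^2$ takes the minimal value
$-1/(es)$ on the sphere of radius $\rho_s=e^{-1/(2s)}$. For a bounded open
set $\Omega\subset\R^n$ put
\[
\mu_s(\Omega):=\lambda_1^{s+\ln}(\Omega)+\frac1{es}
=\inf_{\substack{u\in C_c^\infty(\Omega)\\ \|u\|_2=1}}
\int_{\R^n}\Bigl(|\xi|^{2s}\ln|\xi|^2+\frac1{es}\Bigr)|\widehat u|^2\,d\xi,
\]
and let
\[
\mu_s^*(R):=\inf\{\mu_s(\Omega):\ |\Omega|=|B_R|\}.
\]
The Faber--Krahn inequality holds at radius $R$ if $\mu_s^*(R)=\mu_s(B_R)$.

Chen, Chen and Hua \cite{CCH} proved that it holds for small $R$ and, if
$n\ge2$, fails for large $R$. Their results leave open where the change
occurs and what happens between the two regimes. Their rearrangement argument
needs the kernel to be positive on $B_R\times B_R$, which confines it to
$R\lesssim\sqrt n$. We show that in high dimensions the change takes place on
the much larger scale
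\[
R_*:=\frac n{2\rho_s}=\frac n2\,e^{1/(2s)},
\]
and that it has two stages, at $R_*$ and at $\sqrt2R_*$. We begin with the
volumes below the first of them.

\begin{theorem}\label{thm:small}
Let $s,\theta_0\in(0,1)$. There are $n_0$ and $C$, depending only on $s$ and
$\theta_0$, such that for $n\ge n_0$ and $0<R\le\theta_0R_*$ the following
holds. The minimum
\[
\min\Bigl\{\int_{\R^n}\Bigl(|\xi|^{2s}\ln|\xi|^2+\frac1{es}\Bigr)
|\widehat u|^2\,d\xi:\ \|u\|_2=1,\ |\{u\ne0\}|\le|B_R|\Bigr\}
\]
is attained and equals $\mu_s^*(R)$. After a translation, every real minimizer
is radial, satisfies $|\{u\ne0\}|=|B_R|$, and has compact support in
$B_{R'}$, where $R'=R(1+Cn^{-1}\ln n)$.

In particular, every optimal open set is rotation invariant, up to a
translation and a null set, and
\[
\lambda_1^{s+\ln}(\Omega)\ge\lambda_1^{s+\ln}(B_{R'})
\qquad\text{whenever }|\Omega|=|B_R|.
\]
\end{theorem}

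The proof uses no rearrangement. We deform a minimizer along the $n$ vector
fields $|x|^2e_i-x_ix$ and add the second variations. The sum is an explicit
Fourier integral of the angular derivatives of $u$. It is negative if these
derivatives are nonzero and have little mass at frequencies below $\rho_s$.
In high dimensions, a function living on a set of volume $|B_R|$ has almost
no mass below the frequency $n/(2R)$, which explains the value of $R_*$.

Above $R_*$ we compute the optimal eigenvalue to leading order. Define
\begin{equation}\label{eq:ell}
\ell(\theta):=
\begin{cases}2\sqrt{\theta^2-1},&1<\theta\le\sqrt2,\\
\theta^2,&\theta\ge\sqrt2.\end{cases}
\end{equation}

\begin{theorem}\label{thm:large}
Let $s\in(0,1)$ and $\theta>1$, and put $R=\theta R_*$.

\smallskip\noindent
$(i)$ One has
\[
\lim_{n\to\infty}n^2\mu_s^*(R)=\frac{8\pi^2s}{e\,\ell(\theta)^2},
\qquad
\lim_{n\to\infty}n^2\mu_s(B_R)=\frac{2\pi^2s}{e\,(\theta^2-1)}.
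\]
Hence
\[
\lim_{n\to\infty}\frac{\mu_s^*(R)}{\mu_s(B_R)}=
\begin{cases}1,&1<\theta\le\sqrt2,\\
4(\theta^2-1)/\theta^4<1,&\theta>\sqrt2.\end{cases}
\]

\smallskip\noindent
$(ii)$ Let $\theta>\sqrt2$. Let $\mathcal C_R$ be the convex hull of two equal
balls whose centres are at distance $R\sqrt{\theta^2-2}$, with the radius
chosen so that $|\mathcal C_R|=|B_R|$. Then
$\mu_s(\mathcal C_R)/\mu_s^*(R)\to1$.
\end{theorem}

\begin{remark}
$(i)$ The ratio $\mu_s^*(R)/\mu_s(B_R)$ tends to $1$ for fixed $\theta<1$ as
well. Indeed, $\mu_s^*(R)$ stays bounded away from zero by
Lemma~\ref{lem:low}, and $\mu_s(B_R)\le\mu_s(B_{R'})+o(1)$ by
\eqref{eq:dil}.

$(ii)$ The decay rates $\theta^{-4}$ and $\theta^{-2}$ in
Theorem~\ref{thm:large} match the exponents $4/(n+1)$ and $2/n$ found in
\cite{CCH}. The proof uses only the properties \eqref{eq:well} of the symbol,
so it applies to other radial symbols with a nondegenerate minimum on a
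sphere.
\end{remark}

The number $\ell(\theta)$ is an escape time. In suitable units, no wave of
frequency $\rho_s$ can stay longer than $\ell(\theta)$ in a set of volume
$|B_R|$. We derive this from Lieb's theorem on Gaussian kernels. The
uncertainty principle between time and energy then gives the lower bound. A
Gaussian wave packet realizes the longest stay. For $\theta\le\sqrt2$ the best
packet is at rest, and it contracts and expands inside a ball. For
$\theta>\sqrt2$ it also travels, and sweeps out $\mathcal C_R$.

Between $R_*$ and $\sqrt2R_*$ the ball is optimal only asymptotically.

\begin{theorem}\label{thm:fail}
Let $s\in(0,1)$ and $\theta>1$. Then
$\mu_s^*(\theta R_*)<\mu_s(B_{\theta R_*})$ for all sufficiently large $n$.
\end{theorem}

The reason is that the first eigenfunction of the ball changes sign. It then
pays to open a gap along its nodal set and to use the volume elsewhere.

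Two limitations should be stated. All our theorems require $n$ to be large.
Also, Theorem~\ref{thm:small} reduces the Faber--Krahn inequality below $R_*$
to radial sets, but does not exclude unions of concentric shells. We do not
prove that the minimizer is exactly a ball in this whole range.

The closest local problem is the clamped plate under compression. Antunes,
Buoso and Freitas \cite{ABF} found the asymptotics for the ball in fixed
dimension and observed numerically that it loses optimality. Lenzmann and
Weth \cite{LW} proved symmetry breaking for ground states of a related
biharmonic equation. Recent progress on plates includes
\cite{DSZ1,DSZ2,Suragan}, and the sharp quantitative fractional inequality is
proved in \cite{GNR}. These works do not locate the transition.

We borrow several classical ideas. Summing second variations over conformal
fields of spheres goes back to Lawson and Simons \cite{LS}. Our existence and
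nondegeneracy arguments follow Lions \cite{Lions} and Alt and Caffarelli
\cite{AC}; the new point in the latter is that the constants are polynomial in
$n$. The gap opening behind Theorem~\ref{thm:fail} is related to the
separation of phases found by Allen and Petrosyan \cite{AP}.

Section~\ref{sec:pre} contains the decomposition of the symbol and the Gaussian
estimates. Theorem~\ref{thm:large} is proved in Section~\ref{sec:large},
Theorem~\ref{thm:small} in Section~\ref{sec:small}, and
Theorem~\ref{thm:fail} in the Appendix.

\section{Symbol Decomposition and Gaussian Estimates}\label{sec:pre}

The Fourier transform is unitary, $z=|\xi|^2$, and $p_\tau$ is the kernel of
$e^{\tau\Delta}$. We assume $n\ge4$. For $\beta\ge0$ set
\[
a_\beta(z):=\frac{z^s(\ln z+\beta-1/s)}{1+\beta},
\qquad
\cA(u):=\int_{\R^n}a_\beta(z)|\widehat u|^2\,d\xi .
\]
The form domain $\cH\subset L^2(\R^n)$ does not depend on $\beta$, and
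$H^t\subset\cH\subset H^s$ for $t>s$. The dilation of space by the factor
$\rho_se^{\beta/2}$ transforms
\begin{equation}\label{eq:scale}
(-\Delta)^{s+\ln}\ \text{ into }\ e^{s\beta-1}(1+\beta)\,a_\beta(-\Delta),
\qquad
B_{\theta R_*}\ \text{ into }\ B_{\theta e^{\beta/2}n/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:dil}
\cA\bigl(r^{n/2}v(r\,\cdot)\bigr)
=r^{2s}\Bigl(\cA(v)+\frac{\ln r^2}{1+\beta}\int z^s|\widehat v|^2\,d\xi\Bigr).
\end{equation}

Differentiating
$z^s=\frac s{\Gamma(1-s)}\int_0^\infty(1-e^{-\tau z})\tau^{-1-s}d\tau$ in $s$
gives
\[
a_\beta(z)=\int_0^\infty(1-e^{-\tau z})\,\omega(\tau)\,d\tau,\qquad
\omega(\tau)=\frac s{\Gamma(1-s)}\,
\frac{\beta+(\Gamma'/\Gamma)(1-s)-\ln\tau}{(1+\beta)\,\tau^{1+s}} .
\]
Define
\[
K=\int p_\tau\,\omega\,d\tau,\quad
\widetilde K=\int p_\tau|\omega|\,d\tau,\quad
N=\widetilde K-K\ge0,\quad
b(z)=\int(1-e^{-\tau z})|\omega|\,d\tau .
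\]
Then $|K|\le\widetilde K$, and $K(x)=|x|^{-n-2s}(c_1-c_2\ln|x|)$ with $c_2>0$.
We have $\cA(u)=\frac12\iint K(x-y)(u(x)-u(y))^2$. The same expression with
$\widetilde K$ is the form $\cB$ of $b(-\Delta)$, and
\begin{equation}\label{eq:split}
a_\beta(-\Delta)=b(-\Delta)-\|N\|_1+N* .
\end{equation}
The formula for $\omega$ shows that, with $c,C>0$ depending only on $s$,
\begin{equation}\label{eq:unif}
\|N\|_1\le C,\qquad b(z)\ge cz^s-C,\qquad
\int|\omega|\min\{1,\tau\}\,d\tau\le C .
\end{equation}

\begin{lemma}\label{lem:relax}
For $V>0$ let
\[
m(V):=\inf\{\cA(u):\ u\in\cH,\ \|u\|_2=1,\ |\{u\ne0\}|\le V\}.
\]
This infimum is attained. It equals the infimum of the first Dirichlet
eigenvalue of $a_\beta(-\Delta)$ over bounded open sets of volume $V$.
\end{lemma}

\begin{proof}
By \eqref{eq:dil}, both infima are continuous in $V$. We may work with real
functions. The truncation $T_\delta v=\operatorname{sgn}(v)(|v|-\delta)_+$
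decreases $\cB$, so \eqref{eq:split} gives
\begin{equation}\label{eq:trunc}
\cA(T_\delta v)\le\cA(v)+C\|v\|_2\|v-T_\delta v\|_2 .
\end{equation}
Let $u$ be admissible and let $u_j\in C_c^\infty$ converge to $u$ in $\cH$.
The Lipschitz function $T_\delta u_j$ has compact support in the open set
$\{|u_j|>\delta/2\}$, whose volume is at most $V+o(1)$. Letting $j\to\infty$
and then $\delta\to0$ in \eqref{eq:trunc}, we see that the two infima agree.

A minimizing sequence $u_j$ is bounded in $H^s$. Fix a subcritical Sobolev
exponent $q>2$. By H\"older's inequality, $\|u_j\|_q$ is bounded below.
Summing the Sobolev inequality over unit cubes $Q$ gives
$\|u_j\|_q^q\le C\sup_Q\|u_j\|_{L^q(Q)}^{q-2}$. So, after translations and
along a subsequence, $u_j\to u\ne0$ weakly in $\cH$ and almost everywhere, and
$|\{u\ne0\}|\le V$.

Put $\cQ=\cA-m(V)\|\cdot\|_2^2$ and $r_j=u_j-u$. Then
$\cQ(u)+\cQ(r_j)\to0$. The set $\{|r_j|>\delta\}$ lies in the union of
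$\{u_j\ne0\}$ and $\{u\ne0,\ |r_j|>\delta\}$, so it has measure at most
$V+o(1)$. Hence $\liminf\cQ(T_\delta r_j)\ge0$. Since
$\|r_j-T_\delta r_j\|_2\le\delta\sqrt{2V}$, \eqref{eq:trunc} yields
$\liminf\cQ(r_j)\ge0$. Thus $\cQ(u)\le0$, and $u/\|u\|_2$ is a minimizer.
\end{proof}

For $0<\eps\le\frac12$ define $p,q$ by $1/p=(1+\eps)/2$ and
$1/q=(1-\eps)/2$. We shall use the elementary bounds
\begin{equation}\label{eq:elem}
A_\eps:=p^{1/p}q^{-1/q}\le(2/e)^\eps e^{\eps^3},
\qquad |B_r|\le(2\pi er^2/n)^{n/2},
\end{equation}
and the following two theorems.
\begin{itemize}
\item[(B)] (Beckner \cite{Beckner})
$\|f\|_q\le A_\eps^{n/2}(2\pi)^{-n\eps/2}\|\widehat f\|_p$ on $\R^n$.
\item[(L)] (Lieb \cite[Theorem~4.1]{Lieb}; see also Weissler \cite{Weissler})
If $\re w\ge0$ and $w\ne0$, the norm of $e^{w\Delta}:L^p(\R)\to L^q(\R)$ is the
supremum of $\|e^{w\Delta}f\|_q/\|f\|_p$ over the Gaussians
$f=e^{-x^2/(4\sigma)}$, $\re\sigma>0$.
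\end{itemize}
Since $p\le q$, Minkowski's inequality bounds the norm of $e^{w\Delta}$ on
$\R^n$ by the $n$-th power of the norm in (L).

\begin{lemma}\label{lem:low}
For $\kappa_0\in(0,1)$ there is $c>0$ with the following property. Suppose
that $0\le\zeta\le1$, that $\int\zeta^2\le A|B_{n/2}|$ with $A\ge1$, and that
$\widehat\varphi$ vanishes outside $B_\kappa$, $\kappa\le\kappa_0$. Then
\[
\|\zeta\varphi\|_2\le A\,\kappa^{cn}\|\varphi\|_2 .
\]
In particular, $\|\widehat v\|_{L^2(B_\kappa)}\le\kappa^{cn}\|v\|_2$ if
$|\{v\ne0\}|\le|B_{n/2}|$.
\end{lemma}

\begin{proof}
By H\"older's inequality, (B) and \eqref{eq:elem},
\[
\|\zeta\varphi\|_2\le\|\zeta\|_{2/\eps}\|\varphi\|_q
\le\bigl(A|B_{n/2}||B_\kappa|\bigr)^{\eps/2}A_\eps^{n/2}(2\pi)^{-n\eps/2}
\|\varphi\|_2
\le A\bigl(\kappa e^{\eps^2}\bigr)^{n\eps/2}\|\varphi\|_2 .
\]
Choose $\eps$ with $e^{\eps^2}\le\kappa_0^{-1/2}$. The last assertion follows
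by duality, with $\zeta$ the indicator function of $\{v\ne0\}$.
\end{proof}

\section{The Optimal Eigenvalue in the Large-Volume Regime}\label{sec:large}

Here we take $\beta=0$ and write
\[
a(z):=a_0(z)+\frac1s,\qquad \cS(u):=\int a(z)|\widehat u|^2\,d\xi .
\]
By \eqref{eq:scale}, the radius $\theta R_*$ becomes $\theta n/2$, and $\mu_s$
is $1/e$ times the first eigenvalue of $\cS$. Since $a(1)=0$ and
$a'(z)=sz^{s-1}\ln z$,
\begin{equation}\label{eq:well}
c\min\{(z-1)^2,1\}\le a(z)\le C(1+z),\qquad
a(z)\sim\frac s2(z-1)^2\quad(z\to1).
\end{equation}

\subsection{The Escape Time from a Set of Given Volume}

Let $g(L)=1+L^2/4$ for $0<L\le2$ and $g(L)=L$ for $L\ge2$. This function is
increasing, and $g(\ell(\theta))=\theta^2$.

\begin{proposition}\label{prop:escape}
Let $\theta,L,M>0$, and put
\[
k=\frac{(4-L^2)_+}{4+L^2},\qquad w=\frac{kM}2+\frac{inL}4 .
\]
Then
\[
\limsup_{n\to\infty}\ \sup_{|E|\le|B_{\theta n/2}|}
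\bigl\|1_E\,e^{w(\Delta+1)}1_E\bigr\|_{L^2\to L^2}
\le\Bigl(\frac{\theta^2}{g(L)}\Bigr)^{M/2}.
\]
\end{proposition}

\begin{proof}
Take $\eps=M/n$, so that $w=\frac n4(2k\eps+iL)$. For $f=e^{-x^2/(4\sigma)}$
on $\R$ we have
\[
e^{w\Delta}f=\Bigl(\frac\sigma{\sigma+w}\Bigr)^{1/2}e^{-x^2/(4(\sigma+w))},
\qquad
\|f\|_p^2=\Bigl(\frac{4\pi|\sigma|^2}{p\re\sigma}\Bigr)^{1/p}.
\]
Therefore
\[
\frac{\|e^{w\Delta}f\|_q^2}{\|f\|_p^2}
=A_\eps\Bigl(\frac{\re\sigma}{4\pi|\sigma||\sigma+w|}\Bigr)^{\eps}
\Bigl(\frac{\re\sigma}{\re(\sigma+w)}\Bigr)^{(1-\eps)/2}.
\]
Write $\sigma=n\gamma/4$, $\gamma=\gamma_1+i\gamma_2$, and $y=1/\gamma_1$. The
identity
\[
|\gamma|^2|\gamma+iL|^2
=\bigl(\gamma_1^2+(\gamma_2+L/2)^2-L^2/4\bigr)^2+\gamma_1^2L^2
\]
gives
$|\gamma||\gamma+2k\eps+iL|\ge|\gamma||\gamma+iL|\ge\gamma_1^2\,g(Ly)$.

Let $\mathcal N$ be the operator norm in the statement. H\"older's inequality
gives $\mathcal N\le|e^w||E|^\eps\|e^{w\Delta}\|_{L^p\to L^q}$. By (L) and
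\eqref{eq:elem},
\[
\frac2n\ln\mathcal N\le\eps^3+k\eps+\eps\ln\theta^2+
\sup_{y>0}\Bigl[\eps F(y)-\frac{1-\eps}2\ln(1+2k\eps y)\Bigr],
\quad F(y):=\ln\frac y{g(Ly)} .
\]
The function $F$ is concave, it is constant for $y\ge2/L$, and $F'(1)=k$. With
$\bar y=\min\{y,2/L\}$, it follows that
\[
F(y)\le-\ln g(L)+k(\bar y-1),\qquad
\frac{1-\eps}2\ln(1+2k\eps y)\ge k\eps\bar y-C_L\eps^2 .
\]
The terms containing $k$ cancel, and we obtain
$\frac2n\ln\mathcal N\le\eps\ln(\theta^2/g(L))+O(\eps^2)$.
\end{proof}

The next inequality is classical; see Bohman \cite{Bohman}.

\begin{lemma}\label{lem:var}
If $\nu$ is a probability measure on $\R$ and $\int e^{-ity}d\nu(y)=0$ for
$t>L$, then $\int y^2d\nu\ge\pi^2/L^2$.
\end{lemma}

\begin{proof}
We may assume that the second moment is finite. Then $\nu$ has a continuous
density $f\ge0$. Both $f$ and $y^2f$ are integrable, and their Fourier
transforms vanish for $|t|\ge L$. Poisson summation at the points
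$y_j=(2j+1)\pi/L$ gives
\[
\int y^2f=\frac{2\pi}L\sum_jy_j^2f(y_j)
\ge\frac{\pi^2}{L^2}\,\frac{2\pi}L\sum_jf(y_j)=\frac{\pi^2}{L^2}.\qedhere
\]
\end{proof}

To prove a lower bound for $\liminf n^2\cS(u_n)$, where $u_n\in L^2(\R^n)$ and
$\|u_n\|_2=1$, we may pass to a subsequence on which $n^2\cS(u_n)$ is bounded.
Let $\nu_n$ be the distribution of $y=n(z-1)/4$ under
$|\widehat u_n|^2d\xi$. By \eqref{eq:well} these measures are tight. Along a
further subsequence they converge to a probability measure $\nu$, and
\begin{equation}\label{eq:fatou}
\liminf n^2\cS(u_n)\ge8s\int y^2\,d\nu .
\end{equation}

\begin{proposition}\label{prop:lower}
Let $\theta>1$. If $\|u_n\|_2=1$ and $\|u_n\|_{L^2(\R^n\setminus E_n)}\to0$,
where $|E_n|\le|B_{\theta n/2}|$, then
$\liminf n^2\cS(u_n)\ge8\pi^2s/\ell(\theta)^2$.
\end{proposition}

\begin{proof}
Fix $L>\ell(\theta)$ and $M>0$, and take $w$ as in
Proposition~\ref{prop:escape}. The factor $e^{kM(1-z)/2}$ is bounded, and it
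tends to $1$ in probability under $|\widehat u_n|^2d\xi$. Hence
\[
\Bigl|\int e^{-iLy}d\nu\Bigr|
=\lim\bigl|\langle e^{w(\Delta+1)}u_n,u_n\rangle\bigr|
\le\bigl(\theta^2/g(L)\bigr)^{M/2}.
\]
The right side tends to zero as $M\to\infty$. Now apply Lemma~\ref{lem:var}
and \eqref{eq:fatou}.
\end{proof}

\subsection{The Lower Bound on Balls}

\begin{proposition}\label{prop:ball}
Let $\theta>1$. If $\|u_n\|_2=1$ and $u_n=0$ outside $B_{\theta n/2}$, then
$\liminf n^2\cS(u_n)\ge2\pi^2s/(\theta^2-1)$.
\end{proposition}

\begin{proof}
We now use the variable $y=\frac n2\ln|\xi|$. Its distributions converge to the
same measure $\nu$. The map
\[
u\longmapsto W=\sqrt{2/n}\,|\xi|^{n/2}\widehat u(\xi)
\]
is unitary onto $L^2(\R_y;L^2(\mathbb S^{n-1}))$. If $u=0$ outside $B_r$, the
radial derivative of $\widehat u$ has norm at most $r\|u\|_2$. This reads
\begin{equation}\label{eq:W}
\int e^{-4y/n}\|W'-W\|^2\,dy\le(2r/n)^2\|W\|_2^2 .
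\end{equation}

Let $W_n$ correspond to $u_n$, and let $\sigma_n$ be the probability measure
$\|\widehat W_n(k)\|^2dk$, with the Fourier transform taken in $y$. The $W_n$
are tight in $y$. By \eqref{eq:W} they are bounded in $H^1$ on bounded
intervals. Hence the $\sigma_n$ are tight, and we may assume
$\sigma_n\to\sigma$.

A translation by $h$ in $y$ is a dilation of $u$ by $e^{\pm2h/n}$. So for
$\phi\in C_c^\infty(\R)$, the convolution $\phi*W_n$ corresponds to a function
supported in a ball of radius $(1+o(1))\theta n/2$. Apply \eqref{eq:W} to it.
The functions $(\phi'-\phi)*W_n$ are tight in $y$, so the weight $e^{-4y/n}$
disappears in the limit, and
\[
\int(1+k^2-\theta^2)|\widehat\phi(k)|^2\,d\sigma(k)\le0 .
\]
By density this holds for all Schwartz functions $\phi$. Thus $\sigma$ is
supported in $|k|\le\sqrt{\theta^2-1}$. Multiplication by $e^{-iLy}$ shifts
$\widehat W_n$ by $L$. Therefore
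\[
\int e^{-iLy}d\nu=\lim\langle e^{-iLy}W_n,W_n\rangle=0
\qquad\text{for }L>2\sqrt{\theta^2-1}.
\]
Lemma~\ref{lem:var} and \eqref{eq:fatou} finish the proof.
\end{proof}

\subsection{Gaussian Wave Packets and the Optimal Shapes}

\begin{lemma}\label{lem:upper}
Let $\gamma\ge1$ and $L>0$ satisfy $\gamma+L^2/(4\gamma)<\theta^2$, and put
$\kappa=\sqrt{1-1/\gamma}$. Suppose that $\Omega_n$ contains
\[
\{te_1:\ |t|\le nL\kappa/4\}+B_{r_n},\qquad\text{where } r_n/n\to\theta/2 .
\]
Then the first eigenvalue of $\cS$ on $\Omega_n$ is at most
$(8\pi^2s/L^2+o(1))\,n^{-2}$.
\end{lemma}

\begin{proof}
Let $G$ be the $L^2$-normalized function with
$\widehat G=c\,e^{-n\gamma|\xi-\kappa e_1|^2/4}$, and put
$G_t=e^{it(\Delta+1)}G$. Under $|\widehat G|^2d\xi$ the coordinates are
independent Gaussians of variance $1/(n\gamma)$, and $z$ has mean $1$. The
function $\Psi(t)=\int e^{it(1-z)}|\widehat G|^2d\xi$ satisfies
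\[
|\Psi(\sqrt n\,r)|\le\Bigl(1+\frac{4r^2}{n\gamma^2}\Bigr)^{-n/4}
\le\frac1{1+r^2/\gamma^2},\qquad
\Psi(\sqrt n\,r)\to e^{-(\gamma^{-2}+2\kappa^2/\gamma)r^2}.
\]
For a real nonzero $f\in C_c^\infty(-L/2,L/2)$ define
\[
v=\int f(4t/n)\,G_t\,dt .
\]
Then $\|v\|_2^2=\iint f(4t/n)f(4t'/n)\Psi(t-t')\,dt\,dt'$. Integration by parts
in $t$ shows that applying $\Delta+1$ replaces $f$ by $4if'/n$. By dominated
convergence, there is $c_0>0$ such that
\[
\|(\Delta+1)^jv\|_2^2=(c_0+o(1))\,n^{3/2}(4/n)^{2j}\|f^{(j)}\|_2^2,
\qquad j=0,1,2.
\]
By \eqref{eq:well}, $a(z)\le(\frac s2+\delta)(z-1)^2+C_\delta(z-1)^4$ for each
$\delta>0$. Hence
\[
\limsup n^2\,\cS(v)/\|v\|_2^2\le8s\,\|f'\|_2^2/\|f\|_2^2 .
\]

It remains to cut $v$ off. For $|t|\le nL/8$, the density $|G_t|^2$ is Gaussian
with centre $2t\kappa e_1$, and each coordinate has variance at most
$\frac n4(\gamma+L^2/(4\gamma))$. By the strict inequality in the hypothesis
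and the exponential concentration of the $\chi^2$ distribution, the $H^1$ norm
of $G_t$ outside $B_{r_n-2}(2t\kappa e_1)$ is $O(e^{-cn})$. So there is a
$1$-Lipschitz cutoff $\chi$, compactly supported in $\Omega_n$, with
$\|v-\chi v\|_{H^1}=O(e^{-cn})$. Since $a\le C(1+z)$, the same bound holds for
the Rayleigh quotient of $\chi v$, and hence for that of its real or imaginary
part. Finally, $\inf\|f'\|_2^2/\|f\|_2^2=\pi^2/L^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:large}}]
The lower bounds are Propositions~\ref{prop:lower} and~\ref{prop:ball}. For the
ball, apply Lemma~\ref{lem:upper} with $\gamma=1$ and let
$L\uparrow2\sqrt{\theta^2-1}$. This proves the second limit in $(i)$, and also
the first one when $\theta\le\sqrt2$.

For $\theta>\sqrt2$ take $\gamma=\theta^2/2$ and $L<\theta^2$. The segment in
Lemma~\ref{lem:upper} has length at most $\frac{\theta n}2\sqrt{\theta^2-2}$.
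This is the distance between the centres of the rescaled set $\mathcal C_R$.
If $r_n$ is its radius and $d_n$ is this distance, its volume is
$|B_{r_n}|(1+O(\sqrt n\,d_n/r_n))$, so $r_n/n\to\theta/2$. Letting
$L\uparrow\theta^2$ proves $(ii)$ and completes $(i)$.
\end{proof}

\section{Radial Symmetry in the Small-Volume Regime}\label{sec:small}

Let $R=\theta R_*$ with $\theta\le\theta_0<1$. We use \eqref{eq:scale} with
$\beta=-2\ln\theta$, so that the volume becomes $V:=|B_{n/2}|$. In this section
$c,C>0$ depend only on $s$ and $\theta_0$, and $n$ is large in terms of these
two numbers. Put $\kappa_0=\sqrt{\theta_0}$. Then
\begin{equation}\label{eq:pos}
\beta\ge c,\qquad\text{and}\qquad
\ln z+\beta\ge\beta/2\quad\text{for }|\xi|\ge\kappa_0 .
\end{equation}
Write $m=m(V)$ and $\cQ=\cA-m\|\cdot\|_2^2$. We have $|m|\le C$, because
$-C\le a_\beta\le C(1+z)$ and we may test with $(1-4|x|^2/n^2)_+$.

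Fix a real minimizer $u$, given by Lemma~\ref{lem:relax}, and let
$E=\{u\ne0\}$. The form $\cQ$ is nonnegative on functions vanishing outside
$E$, and $\cQ(u)=0$. Hence
\begin{equation}\label{eq:EL}
\cQ(u,v)=0\qquad\text{for all $v\in\cH$ vanishing a.e. outside $E$.}
\end{equation}

\begin{lemma}\label{lem:mono}
If $|\{v\ne0\}|\le\alpha V$ with $0<\alpha\le1$, then
$\cQ(v)\ge c\,(\alpha^{-2s/n}-1)\|v\|_2^2$. In particular, $|E|=V$.
\end{lemma}

\begin{proof}
Write $v=r^{n/2}v_1(r\,\cdot)$ with $r=\alpha^{-1/n}$. Then
$|\{v_1\ne0\}|\le V$, so $\cQ(v_1)\ge0$. From \eqref{eq:dil} and
$x\ln x\ge x-1$, with $x=r^{2s}$, we get
\[
\cQ(v)\ge\cA(v)-\cA(v_1)\ge(r^{2s}-1)\int
\frac{z^s(\ln z+\beta)}{1+\beta}\,|\widehat v_1|^2\,d\xi .
\]
The weight is at least $-C$ everywhere, and at least $c$ for
$|\xi|\ge\kappa_0$. Apply Lemma~\ref{lem:low}.
\end{proof}

The second variation controls the angular derivatives of $u$ only in a Sobolev
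norm of negative order. To apply Lemma~\ref{lem:low} to them, we need a cutoff
around $E$ whose size is polynomial in $n$. We construct it from a slowly
varying majorant of $u$.

\begin{lemma}\label{lem:major}
There are $M,D\in[1,n^C]$ and a positive Lipschitz function $h$ such that
$\int\widetilde K\min\{1,M^2|x|^2\}\,dx\le D$ and, with
$J=\widetilde K1_{\{|x|>1/M\}}$,
\[
|u|\le h,\qquad\|h\|_2\le C,\qquad|\nabla h|\le Mh,\qquad J*h\le2Dh .
\]
If $u$ is radial, so is $h$.
\end{lemma}

\begin{proof}
Let $0\le\phi\in\cH$, $v=\min\{\phi,u_+/\delta\}$, and
$\eta=\phi-v=(\phi-u_+/\delta)_+$. Since $\cB(u_-,v)\le0$, equations
\eqref{eq:EL} and \eqref{eq:split} give
\[
\cB(u_+,v)\le\cB(u,v)\le\langle C|u|+N*|u|,\phi\rangle .
\]
Since $\cB(\phi-u_+/\delta,\eta)\ge\cB(\eta)$, we also have
\[
\cB(u_+,\eta)\le\delta\bigl(\cB(\phi,\eta)-\cB(\eta)\bigr)\le\delta\cB(\phi)/4 .
\]
Add these, let $\delta\to0$, and argue in the same way for $u_-$. We obtain
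$b(-\Delta)|u|\le2C|u|+2N*|u|$ weakly. The semigroup generated by
$2C+2N*{}-b(-\Delta)$ preserves positivity, so it increases $|u|$. By
\eqref{eq:unif},
\[
|u|\le\pi_1*e^{-b(-\Delta)}|u|
\]
for a positive radial measure $\pi_1$ of mass at most $C$.

As $b$ is a Bernstein function, $e^{-b(z)}=\int e^{-\tau z}\,d\pi(\tau)$ for a
probability measure $\pi$. By \eqref{eq:unif},
\[
\int\tau^{-n/2}d\pi=\frac1{\Gamma(n/2)}\int_0^\infty z^{n/2-1}e^{-b(z)}dz
\le n^{Cn}.
\]
Choose $\tau_0=n^{-2C}$, so that $\int(\tau_0/\tau)^{n/2}d\pi\le1$. Let $P$ be
the probability density proportional to $e^{-M|x|}$, where
$M^2=n(n+1)/(4\tau_0)$. Then $\int|x|^2P=4\tau_0$.

For $\tau\le\tau_0$ we have $p_\tau\le(\tau_0/\tau)^{n/2}p_{\tau_0}$. For
$\tau\ge\tau_0$, Jensen's inequality gives
\[
(p_\tau*P)(x)=p_\tau(x)\int e^{(2x\cdot y-|y|^2)/(4\tau)}P(y)\,dy
\ge p_\tau(x)/e .
\]
It follows that $|u|\le P*\pi_2*|u|$ for a positive radial measure $\pi_2$ of
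mass at most $C$.

By \eqref{eq:unif},
$\int\widetilde K\min\{1,M^2|x|^2\}\le\int|\omega|\min\{1,2nM^2\tau\}\,d\tau
\le CnM^2=:D$. In particular $\|J\|_1\le D$. The function
\[
h=\sum_{j\ge0}(J/2D)^{*j}*P*\pi_2*|u|
\]
has all the stated properties, because $|\nabla P|\le MP$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
There is $\eps\in[n^{-C},\frac12]$ such that $u=0$ a.e. on $\{h\le t/2\}$,
where $t=\eps V^{-1/2}$. In particular, $u$ has compact support.
\end{lemma}

\begin{proof}
For $j\ge0$ set
\[
t_j=\frac t2\Bigl(1+\frac1{j+1}\Bigr),\qquad
\alpha_j=\frac{|E\cap\{h<t_j\}|}V,\qquad
y_j=V^{-1/2}\int_{\{h<t_j\}}|u| .
\]
Since $|u|\le h$, we have $y_j\le\eps$. Let $\zeta$ be the piecewise linear
function of $h$ which equals $1$ for $h\le t_{j+1}$ and $0$ for $h\ge t_j$. Then
$|\nabla\zeta|\le4(j+1)^2M$. By \eqref{eq:EL} with $v=\zeta^2u$ and with
$v=\zeta u$,
\[
q_j:=\cQ(\zeta u)=\cQ((1-\zeta)u)
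=\frac12\iint K(x-y)(\zeta(x)-\zeta(y))^2u(x)u(y)\,dx\,dy .
\]
The integrand vanishes unless one of the two points, say $x$, lies in
$\{h<t_j\}$. We bound $|u(y)|$ by $h(y)$. If $|x-y|\le1/M$, then $h(y)\le et$.
For the other $y$ we use $J*h\le2Dh$. This gives
\[
q_j\le CD(j+1)^4\eps\,y_j .
\]

The function $(1-\zeta)u$ has norm at least $\frac12$, and it is nonzero on a
set of measure at most $(1-\alpha_{j+1})V$. Lemma~\ref{lem:mono} gives
\begin{equation}\label{eq:it1}
\alpha_{j+1}\le Cn\,q_j\le CnD(j+1)^4\eps\,y_j .
\end{equation}
Suppose that $j\ge1$ and $\alpha_j\le e^{-j}$. Lemma~\ref{lem:mono}, applied to
$\zeta u$, and the bound $e^{2sj/n}-1\ge c(j/n)^8$ give
$\|\zeta u\|_2^2\le C(n/j)^8q_j$. Hence
\begin{equation}\label{eq:it2}
y_{j+1}\le\alpha_{j+1}^{1/2}\|\zeta u\|_2\le Cn^5j^{-4}q_j\le Cn^5D\,\eps\,y_j .
\end{equation}
Take $\eps=n^{-C}$ with $C$ large. Then \eqref{eq:it1} and \eqref{eq:it2} give,
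by induction, $\alpha_j\le e^{-j}$ and $y_j\le\eps e^{2-2j}$ for all $j\ge1$.
So $|E\cap\{h\le t/2\}|=0$. Finally, $h\to0$ at infinity, because $h\in L^2$
and $|\nabla h|\le Mh$.
\end{proof}

We translate $u$ so that $\int_Ex\,dx=0$, and write
$L_{ij}=x_i\partial_j-x_j\partial_i$.

\begin{proposition}\label{prop:trace}
The distributions $w_{ij}=L_{ij}u$ satisfy
\[
\sum_{i<j}\int z^{s-1}\,\frac{(n-2-2s)(\ln z+\beta)-2}{1+\beta}\,
|\widehat w_{ij}|^2\,d\xi\le0 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} The field $X_i=|x|^2e_i-x_ix$ is tangent to the spheres
centred at the origin, and $\dv X_i=-(n-1)x_i$. Multiply it by a radial cutoff
equal to $1$ on a ball containing $\supp u$, and let $\Phi^i_t$ be the flow.
Set
\[
q_i(t)=\cQ(u\circ\Phi^i_{-t}),\qquad V_i(t)=|\Phi^i_t(E)| .
\]
After a change of variables, $\cA(u\circ\Phi^i_{-t})$ is the integral of
$\frac12(u(x)-u(y))^2$ against $K(\Phi^i_tx-\Phi^i_ty)$ times two Jacobians.
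Each $t$-derivative of this kernel is bounded by a multiple of
$|x-y|^{-n-2s}(1+|\ln|x-y||)$. So $q_i$ is smooth, and $q_i''(0)$ is a
continuous quadratic form in $u\in\cH$. The same holds for the other integral
in \eqref{eq:dil}.

By the choice of origin, $V_i'(0)=\int_E\dv X_i=0$. Rescale
$u\circ\Phi^i_{-t}$ by \eqref{eq:dil} with $r=(V_i(t)/V)^{1/n}$. The result is
nonzero on a set of measure $V$, so its $\cQ$ is nonnegative, and it vanishes
at $t=0$. Therefore
\[
q_i''(0)+\Lambda V_i''(0)\ge0
\]
with a number $\Lambda$ independent of $i$. Now
$V_i''(0)=\int_E\dv(X_i\dv X_i)$, and $\sum_iX_i\dv X_i=0$. Consequently,
\begin{equation}\label{eq:stab}
\sum_iq_i''(0)\ge0 .
\end{equation}

\textbf{Step 2.} We compute this sum for an arbitrary real
$u\in C_c^\infty$. Regard $X_i$ as a differential operator, and put
$\psi_i=X_iu$. Then
\[
\psi_i=\sum_jx_jw_{ji},\qquad |x|^2w_{ij}=x_i\psi_j-x_j\psi_i,\qquad
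\sum_iX_i^2=\frac12\sum_{i,j}L_{ij}|x|^2L_{ij}.
\]
The operators $L_{ij}$ are antisymmetric and commute with $\Delta$. Hence
\begin{align*}
\frac12\sum_iq_i''(0)
&=\sum_i\bigl(\cQ(\psi_i)+\cQ(u,X_i^2u)\bigr)
=\sum_{i,j}\bigl(\cQ(x_jw_{ji},\psi_i)-\cQ(w_{ji},x_j\psi_i)\bigr)\\
&=-2\sum_{i,j}\bigl\langle a_\beta'(-\Delta)\partial_jw_{ji},\psi_i\bigr\rangle,
\end{align*}
where we used $[a_\beta(-\Delta),x_j]=-2a_\beta'(-\Delta)\partial_j$.

Let $G$ be the component of $\nabla\widehat u(\xi)$ orthogonal to $\xi$. Then
$\widehat w_{jk}=\xi_jG_k-\xi_kG_j$, and so
\[
\sum_j\widehat{\partial_jw_{jk}}=\mathrm i\,zG_k,\qquad
\widehat\psi_k=\mathrm i\bigl((n-1)G_k+\xi\cdot\nabla G_k-\xi_k\dv G\bigr).
\]
The last term is orthogonal to $G$. Integrating by parts,
\begin{align*}
\frac12\sum_iq_i''(0)
&=-\int za_\beta'\,\bigl(2(n-1)|G|^2+\xi\cdot\nabla|G|^2\bigr)\,d\xi\\
&=-\int\bigl((n-2)za_\beta'-2z(za_\beta')'\bigr)|G|^2\,d\xi\\
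&=-\frac s{1+\beta}\int z^s\bigl((n-2-2s)(\ln z+\beta)-2\bigr)|G|^2\,d\xi .
\end{align*}
Since $|G|\le|\widehat{xu}|$, both sides are continuous in $\cH$ on functions
supported in a fixed ball. By mollification, the identity holds for the
minimizer. As $z|G|^2=\sum_{i<j}|\widehat w_{ij}|^2$, the claim follows from
\eqref{eq:stab}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:small}}]
Existence and the value of the minimum are given by Lemma~\ref{lem:relax}, and
$|E|=V$ by Lemma~\ref{lem:mono}.

\textbf{Step 1.} We prove that $u$ is radial. By Lemmas~\ref{lem:major}
and~\ref{lem:nondeg}, the function $\zeta=\min\{1,4h/t\}$ equals $1$ near
$\supp u$, and
\[
|\nabla\zeta|\le M\zeta,\qquad\int\zeta^2\le Ct^{-2}\le n^CV .
\]
Let $w=w_{ij}\in H^{-1}$, and let $\widehat\varphi\in C_c^\infty(B_\kappa)$ with
$\kappa\le\kappa_0$. Apply Lemma~\ref{lem:low} to $\varphi$ and to its first
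derivatives. We get
\[
|\langle w,\varphi\rangle|=|\langle w,\zeta\varphi\rangle|
\le\|w\|_{H^{-1}}\|\zeta\varphi\|_{H^1}
\le n^C\kappa^{cn}\|w\|_{H^{-1}}\|\varphi\|_2 .
\]
So $\|\widehat w\|_{L^2(B_\kappa)}\le n^C\kappa^{cn}\|w\|_{H^{-1}}$. Summing
over $\kappa=2^{-j}\kappa_0$ gives
\[
\int_{B_{\kappa_0}}z^{-1}|\widehat w|^2\,d\xi
\le n^Ce^{-cn}\|w\|_{H^{-1}}^2 .
\]
By \eqref{eq:pos}, the weight in Proposition~\ref{prop:trace} is at least
$(1+z)^{-1}$ for $|\xi|\ge\kappa_0$ and large $n$. For $|\xi|<\kappa_0$ it is at
least $-Cn/z$. Therefore
\[
0\ge(1-n^Ce^{-cn})\sum_{i<j}\|w_{ij}\|_{H^{-1}}^2 .
\]
For large $n$ all the $L_{ij}u$ vanish, so $u$ is radial.

\textbf{Step 2.} We bound the support. Now $h$ is radial too. If $\supp u$
contains a point with $|x|=T$, then $h\ge t/(2e)$ on the shell
$T\le|x|\le T+1/M$. Hence
\[
n|B_1|T^{n-1}/M\le Ct^{-2}\le n^C|B_1|(n/2)^n .
\]
This gives $T\le\frac n2(1+Cn^{-1}\ln n)$. After enlarging $C$ and undoing the
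dilation, $u$ has compact support in $B_{R'}$. So
$\mu_s^*(R)\ge\mu_s(B_{R'})$.

Finally, if an open set $\Omega$ is optimal, its first eigenfunction is a
minimizer. The set where it is nonzero is contained in $\Omega$ and has the
same measure. Thus $\Omega$ is a translate of a rotation invariant set, up to a
null set.
\end{proof}

\section{Appendix: the ball is not a minimizer above $R_*$}

We return to the normalization of Section~\ref{sec:large}. Let
$B=B_{\theta n/2}$, and let $\mu$ be the first eigenvalue of $\cS$ on $B$.

\begin{lemma}\label{lem:sign}
Let $\theta>1$. For large $n$, every real first eigenfunction on $B$ changes
sign.
\end{lemma}

\begin{proof}
Otherwise there are normalized first eigenfunctions $u_n\ge0$ in a sequence of
dimensions. After averaging over rotations, we may take them radial. By
Theorem~\ref{thm:large}, $n^2\cS(u_n)$ is bounded. Hence
$v_n=e^{\Delta+1}u_n\ge0$ satisfies $\|v_n-u_n\|_2\to0$ and
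$\|(\Delta+1)v_n\|_2\to0$. The profile
$U=|\mathbb S^{n-1}|^{1/2}r^{(n-1)/2}v_n(r)$ solves
\[
U''+qU=f,\qquad q=1-\frac{(n-1)(n-3)}{4r^2},\qquad\|f\|_{L^2(dr)}\to0 .
\]

Fix $\theta'>1$. For $r\ge(1+\theta')n/4$ we have $c\le q\le1$, with $c>0$
independent of $n$. Let $I$ be an interval of length $2\pi/\sqrt c$ in this
range. Let $\phi\ge0$ be its first Dirichlet eigenfunction, so that
$-\phi''=c\phi/4$. Since $U\ge0$, integration by parts gives
$\frac{3c}4\int_IU\phi\le\int_If\phi$. The interior estimate for the
differential equation then bounds the $L^2$ norm of $U$ on the middle third of
$I$ by $C\|f\|_{L^2(I)}$.

Summing over such intervals, we find that the norm of $u_n$ outside
$B_{\theta'n/2}$ tends to zero. Proposition~\ref{prop:lower} gives
$\liminf n^2\cS(u_n)\ge8\pi^2s/\ell(\theta')^2$. This is a contradiction for
$\theta'$ close to $1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fail}}]
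Fix $t\in(s,1)$, and then fix $n$ so large that $t<n/(n+2)$ and
Lemma~\ref{lem:sign} applies. Constants may now depend on $n$. Let $u$ be a
real first eigenfunction, and put $\cQ=\cS-\mu\|\cdot\|_2^2$ and
$f=(a(-\Delta)-\mu)u$.

The distribution $f$ vanishes in $B$. For large $|\xi|$, the function
$1/(a(z)-\mu)$ is a standard symbol, whose kernel is smooth away from the
origin. Hence $u$ is smooth in $B$. Outside $\overline B$ we have $f=-K*u$,
which is continuous and not identically zero. Otherwise
$\widehat f=(a-\mu)\widehat u$ would be entire, as is $\widehat u\not\equiv0$.
This is impossible, because $a(|\xi|^2)$ is not meromorphic at the origin
along any line. Choose $x_1\notin\overline B$ with $f(x_1)\ne0$.

We first remove some volume. Take $\phi\in C_c^\infty(B)$, $0\le\phi\le1$, equal
to $1$ on a ball where $u$ takes both signs. Set
\[
v=\max\{-\eps\phi,\min\{u,\eps\phi\}\},\qquad
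\delta=|\{0<|u|\le\eps\phi\}| .
\]
Then $\delta\to0$ as $\eps\to0$. Also $\delta\ge c\eps$, because $u$ is
Lipschitz and changes sign on that ball. We have $\|v\|_2\le C\eps$ and
$\|\nabla v\|_2^2\le C\delta$. By the eigenvalue equation and interpolation,
\[
\cQ(u-v)=\cQ(v)\le C\|v\|_{H^t}^2\le C\eps^{2-2t}\delta^t\le C\delta^{2-t}.
\]
The function $u-v$ is nonzero on a set of measure at most $|B|-\delta$.

We now spend this volume near $x_1$. Let $0\le\varphi\in C_c^\infty(B_1)$ have
integral $1$, and put $\varphi_r=\varphi((x-x_1)/r)$, where $|B_r|=\delta$. Then
\[
\cQ(u-v,\varphi_r)=(f(x_1)+o(1))\,r^n,\qquad \cQ(\varphi_r)\le Cr^{n-2t}.
\]
With $\sigma=-cf(x_1)r^{2t}$ and $c>0$ small, we obtain
\[
\cQ(u-v+\sigma\varphi_r)\le C\delta^{2-t}-c'\delta^{1+2t/n}.
\]
Since $t<n/(n+2)$, the right side is negative for small $\eps$. This function is
nonzero on a set of measure at most $|B|$, so Lemma~\ref{lem:relax} gives
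$\mu_s^*(\theta R_*)<\mu_s(B_{\theta R_*})$.
\end{proof}

\end{document}
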